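\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cW}{\mathbb W}
\newcommand{\cU}{\mathbb U}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dk}{\delta_{2\to2}}
\newcommand{\dw}{\delta_\diamond}
\newcommand{\HS}{\mathrm{HS}}

\title[Identifiability for graphexes at a single time]{Identifiability for graphexes at a single time\\ and an inverse sampling lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borgs, Chayes, Cohn, and Lov\'asz proved that a graphex is identified by the laws of its samples at all times, and that their weak kernel metric describes convergence of these laws. We show that any one time suffices for both statements, even for random graphexes, which answers a question from their paper. We also make the correspondence quantitative. Bounded graphexes whose samples at time $T$ are within total variation distance $1/2$ have kernel distance $O(T^{-1/8})$, and this rate is optimal. A polynomial bound holds for unbounded graphexes as well. For dense graphons, we improve the inverse counting lemma from $O((\log k)^{-1/2})$ to $O(k^{-1/4}\log^2k)$.
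\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of dense graph limits, sampling controls distance with an explicit rate: graphons whose $k$-vertex samples are close in law have cut distance $O(1/\sqrt{\log k})$ \cite{BCLSV,Lov}. For sparse exchangeable graphs, the role of graphons is played by graphexes \cite{CF,VR15,BCCH}. A graphex $\cW$ generates a growing random graph $(G_T(\cW))_{T\ge0}$. Borgs, Chayes, Cohn, and Lov\'asz \cite{BCCL} determined when two graphexes generate the same process, and constructed a metric $\dw$ such that $\dw(\cW_n,\cW)\to0$ exactly when $G_T(\cW_n)$ converges to $G_T(\cW)$ in distribution for every $T$. They showed that one value of $T$ is enough when the marginals are uniformly bounded, and left the general case open \cite[Remark~2.24]{BCCL}. Their passage from samples back to the metric uses compactness and gives no rate.

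Our first result is that one value of $T$ is always enough. The reason is that the law of $G_T(\cW)$ is holomorphic in $T$ on a fixed sector, with a bound that does not depend on $\cW$. Because of this uniformity, the result also holds for mixtures of graphex processes. The underlying combinatorial estimate resembles the treatment of bounded-width formulas by H\aa stad's switching lemma \cite{Has}, but needs only a maximal matching.

Our second result is an inverse sampling lemma with a polynomial rate, which is optimal for the kernel metric on bounded graphexes. To our knowledge, no polynomial rate was known even for dense graphons. The classical proof compares each graphon with its own sample. That method cannot beat $1/\sqrt{\log k}$, which is the minimax rate for estimating a graphon in cut distance \cite{KV}. We instead turn a matching between two samples directly into a coupling of the feature spaces. By transport duality, this only requires concentration for one test function per alignment of the two spectral decompositions, and an alignment has a description of polynomial length.

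A related reduction to transport problems indexed by a matrix was used for Gromov--Wasserstein distances by Zhang, Goldfeld, Mroueh, and Sriperumbudur \cite{ZGMS}. Short descriptions also underlie the recent theorem of Carenini and Seth \cite{CS} that graph property testing implies distance estimation with polynomial loss.

Finally, we combine the two results to show that at a fixed time, the weak kernel distance of graphexes of bounded $L^1$ norm is at most a negative power of $\log(1/d)$, where $d$ is the total variation distance of the samples. A logarithmic bound is unavoidable.

\section{Definitions and statements of main results}

A \emph{graphex} $\cW=(W,S,I,\Omega)$ consists of a $\sigma$-finite measure space $(\Omega,\mu)$, a symmetric measurable $W\colon\Omega^2\to[0,1]$, a measurable $S\colon\Omega\to\RR_+$, and a number $I\ge0$. Its \emph{marginal} and its norm are
\[
D_\cW(x)=S(x)+\int W(x,y)\,d\mu(y),\qquad \|\cW\|_1=\iint W+2\int S+2I.
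\]
Let $\cW_{\le L}$ be the restriction of $\cW$ to $\{D_\cW\le L\}$. Graphexes are required to be locally finite, which means that $D_\cW<\infty$ almost everywhere and that $\mu(D_\cW>L)$ and $\|\cW_{\le L}\|_1$ are finite for all $L>0$ \cite[Proposition~2.4]{BCCL}. We call $\cW$ \emph{$L$-bounded} if $D_\cW\le L$ and $\|\cW\|_1\le L^2$. Every graphex with bounded marginal is $L$-bounded for some $L$, and dense graphons are $1$-bounded.

To generate $G_T(\cW)$, take a Poisson process of intensity $T\mu$ and join points $x,y$ independently with probability $W(x,y)$. Give each point $x$ a Poisson number of leaves with mean $TS(x)$, and add a Poisson number of isolated edges with mean $T^2I$. Then discard isolated vertices and labels. We write $d_T(\cW_1,\cW_2)$ for the total variation distance between the laws of $G_T(\cW_1)$ and $G_T(\cW_2)$. Keeping each vertex of $G_T(\cW)$ with probability $p$ and discarding isolated vertices gives a graph with the law of $G_{pT}(\cW)$ \cite{VR16}. In particular, $d_T$ is nondecreasing in $T$.

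When two graphexes are given, we write $D_i=D_{\cW_i}$, and we adjoin to each space a point $*$ at which $W_i$, $S_i$, and $D_i$ vanish. A \emph{partial coupling} is a measure $\pi$ on $(\Omega_1\cup\{*\})\times(\Omega_2\cup\{*\})$, with no mass at $(*,*)$, whose $i$th marginal agrees with $\mu_i$ on $\Omega_i$. These are the couplings of trivial extensions from \cite{BCCL}, with the added parts collapsed to $*$. Pulling functions back to this product, the \emph{kernel distance} is
\[
\dk(\cW_1,\cW_2)=\inf_\pi\max\Bigl\{\|W_1-W_2\|_{2\to2,\pi},\ \|D_1-D_2\|_{2,\pi}^{1/2},\ \bigl|\|\cW_1\|_1-\|\cW_2\|_1\bigr|^{1/3}\Bigr\},
\]
where $\|\cdot\|_{2\to2,\pi}$ is the norm of an integral operator on $L^2(\pi)$. The \emph{weak kernel distance} $\dw(\cW_1,\cW_2)$ is the infimum of those $c$ for which each $\mu_i$ can be decreased by total mass at most $c^2$ so that the resulting graphexes have kernel distance at most $c$ (and graphon parts and marginals in $L^1\cap L^2$).

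We will use the following results.

\begin{theorem}[{\cite[Theorems 2.5, 2.18, 2.21, 4.1, and 7.1]{BCCL}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item We have $d_T(\cW_1,\cW_2)=0$ for all $T$ if and only if the restrictions of $\cW_i$ to $\{D_i>0\}$ are almost everywhere pullbacks of one graphex under measure-preserving maps.
\item We have $\dw(\cW_n,\cW)\to0$ if and only if $d_T(\cW_n,\cW)\to0$ for all $T$.
\item A set of graphexes is relatively compact under $\dw$ if and only if the laws of their samples at some time $T>0$ are tight. The set $\{\|\cW\|_1\le B\}$ is compact.
\item The graph $G_T(\cW)$, viewed as a graphex whose vertices have mass $1/T$, converges to $\cW$ in probability under $\dw$ as $T\to\infty$.
\end{enumerate}
\end{theorem}

By (4), the metric space of graphexes modulo distance zero is separable. A \emph{random graphex} is a random element of this space. For random graphexes, $G_T$ and $d_T$ refer to the mixed laws. Our first theorem strengthens (1) and (2).

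\begin{theorem}\label{thm:one}
Fix any $T>0$.
\begin{enumerate}
\item The graphs $G_T(\cW_1)$ and $G_T(\cW_2)$ have the same law if and only if the restrictions of $\cW_i$ to $\{D_i>0\}$ are almost everywhere pullbacks of one graphex under measure-preserving maps.
\item We have $\dw(\cW_n,\cW)\to0$ if and only if $G_T(\cW_n)\to G_T(\cW)$ in distribution.
\item For random graphexes, $\cW_n\to\cW$ in distribution if and only if $G_T(\cW_n)\to G_T(\cW)$ in distribution. In particular, the law of $G_T(\cW)$ determines the law of $\cW$.
\end{enumerate}
\end{theorem}

In the remaining statements, graphexes are deterministic. Throughout the paper, $C$ denotes an absolute constant that may change from line to line.

\begin{theorem}[Inverse sampling lemma]\label{thm:inverse}
Let $L\ge1$ and $T\ge2$. If $\cW_1,\cW_2$ are $L$-bounded and $d_T(\cW_1,\cW_2)\le1/2$, then
\[
\dw(\cW_1,\cW_2)\le\dk(\cW_1,\cW_2)\le CL\,T^{-1/8}.
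\]
For $L=1$, moreover, $|\|\cW_1\|_1-\|\cW_2\|_1|\le CT^{-1/2}$, and some partial coupling $\pi$ satisfies
\[
\|W_1-W_2\|_{2\to2,\pi}+\|D_1-D_2\|_{2,\pi}\le CT^{-1/4}\log^2T.
\]
The exponent $1/8$ for $\dk$, the exponent $1/2$, and the exponent $1/4$ for each of the two norms are best possible.
\end{theorem}

For a graphon $W$ on $[0,1]$, let $\mathbb G(k,W)$ be the usual $W$-random graph on $k$ vertices, $t(F,W)$ the homomorphism density, and $\delta_\square$ the cut distance. The next statement should be compared with the bound $50/\sqrt{\log k}$ in \cite[Lemmas 10.31 and 10.32]{Lov}.

\begin{corollary}\label{cor:dense}
Let $k\ge2$. If $\mathbb G(k,W_1)$ and $\mathbb G(k,W_2)$ have total variation distance at most $1/2$, then
\[
\delta_\square(W_1,W_2)\le Ck^{-1/4}\log^2k.
\]
This holds in particular if $|t(F,W_1)-t(F,W_2)|\le2^{-k^2}$ for all simple graphs $F$ on $k$ vertices.
\end{corollary}

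Theorem~\ref{thm:inverse} and Corollary~\ref{cor:dense} are proved in Section~\ref{sec:inverse}. The next two theorems, proved in Section~\ref{sec:unbounded}, allow unbounded marginals.

\begin{theorem}\label{thm:general}
Let $\cW_1,\cW_2$ be arbitrary graphexes and $0<\eps\le1/2$. Choose $L\ge1$ such that $\mu_i(D_i>L)\le\eps^2$ and $\|\cW_{i,\le L}\|_1\le L^2$ for $i=1,2$. If $d_T(\cW_1,\cW_2)\le1/2$ for some $T\ge C(L/\eps)^{16}$, then $\dw(\cW_1,\cW_2)\le\eps$.
\end{theorem}

Such an $L$ always exists, since $\|\cW_{\le L}\|_1\le\|\cW_{\le1}\|_1+2L\mu(D_\cW>1)$. If $\|\cW_i\|_1\le B$ with $B\ge1$, we can take $L=B/\eps^2$.

\begin{theorem}\label{thm:stable}
For $T>0$ and $B\ge1$ there is a constant $C_{B,T}$ such that all graphexes with $\|\cW_i\|_1\le B$ satisfy
\[
\dw(\cW_1,\cW_2)\le C_{B,T}\Bigl(\log\frac2{d_T(\cW_1,\cW_2)}\Bigr)^{-1/480}.
\]
The statement becomes false if $1/480$ is replaced by $1/2$, even for $1$-bounded graphexes.
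\end{theorem}

We do not determine the best exponents for $\dw$ in these theorems, nor whether the logarithms in Theorem~\ref{thm:inverse} are needed. In Corollary~\ref{cor:dense}, the best exponent lies between $1/4$ and $1/2$. For the latter bound, compare the indicators of $[0,a]^2$ for $a=1/2$ and $a=1/2+c/\sqrt k$ with $c$ small.

\section{Preliminaries}

This section describes a sample in terms of operators. We first note a scaling relation. For $L\ge1$, let $\cW^{(L)}$ be obtained by replacing $\mu,S,I$ with $\mu/L,S/L,I/L^2$. Then $G_{LT}(\cW^{(L)})$ has the law of $G_T(\cW)$, and $\cW^{(L)}$ is $1$-bounded if $\cW$ is $L$-bounded. The three terms defining $\dk$ are divided by $L$, $L^{3/4}$, and $L^{2/3}$, so
\begin{equation}\label{eq:scale}
\dk(\cW_1,\cW_2)\le L\,\dk(\cW_1^{(L)},\cW_2^{(L)}).
\end{equation}

Now let $\cW$ be $1$-bounded, and write $D=D_\cW$. Let $K$ be the integral operator with kernel $W$, and let $H\subseteq L^2(\mu)$ be the closure of its range. We have $\|K\|_\HS\le1$, so $H$ is separable. After discarding a null set, $u(x)=W(x,\cdot)$ lies in $H$ and $|u(x)|^2\le D(x)\le1$ for all $x$. We set $u(*)=0$.

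In the construction of $G_T(\cW)$, let $V$ consist of all Poisson points (isolated or not), all leaves, and all endpoints of the added isolated edges. Let $x_v\in\Omega$ be the position of $v$ if it is a Poisson point, and let $x_v=*$ otherwise. Give each $v\in V$ mass $1/T$, and define $A\colon L^2(V)\to L^2(V)$, $U\colon H\to L^2(V)$, and $\widehat D\in L^2(V)$ by
\[
(Ac)(v)=\frac1T\sum_{w\sim v}c(w),\qquad (Ua)(v)=\langle u(x_v),a\rangle,\qquad \widehat D(v)=\frac{\deg(v)}T.
\]

\begin{lemma}\label{lem:moments}
Let $T\ge1$. With probability at least $0.9$, we have $\frac1T\sum_vD(x_v)\le20$, and each of
\[
\|U^*U-K^2\|,\quad\|UU^*-A^2\|,\quad\|AU-UK\|,\quad\|\widehat D-D(x_\cdot)\|_{L^2(V)},\quad\bigl|\|A\|_\HS^2-\|\cW\|_1\bigr|
\]
is at most $20T^{-1/2}$.
\end{lemma}

\begin{proof}
We bound the second moments, replacing operator norms by Hilbert--Schmidt norms and using Mecke's formula \cite[Chapter 4]{LP}. The expected number of vertices with $x_v=*$ is at most $T^2$, and each has degree one. A Poisson point at $x$ has Poisson degree with mean $TD(x)$. Thus $\EE\sum_v\deg(v)^2\le2T^3$.

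The operator $U^*U=\frac1T\sum_vu(x_v)\otimes u(x_v)$ has mean $K^2$ and variance $\frac1T\int|u|^4\le1/T$.

Next,
\[
\|A^2-UU^*\|_\HS^2=\frac1{T^2}\sum_{v,w}\Bigl(\frac{\operatorname{codeg}(v,w)}T-\langle u(x_v),u(x_w)\rangle\Bigr)^2.
\]
Distinct Poisson points at $x,y$ have Poisson codegree with mean $T\langle u(x),u(y)\rangle$, so such pairs contribute $\frac1T\iint\langle u(x),u(y)\rangle\le1/T$ in expectation. The other pairs with $v\ne w$ have codegree at most one and inner product zero. They contribute at most $T^{-4}\EE\sum_v\deg(v)^2\le2/T$. The diagonal contributes at most $2/T+T^{-1}\int|u|^4\le3/T$.

Row $v$ of $AU-UK$ is the vector $\frac1T\sum_{w\sim v}u(x_w)-Ku(x_v)$. For a Poisson point at $x$, it has mean zero and variance $\frac1T\int W(x,y)|u(y)|^2\,d\mu(y)\le D(x)/T$. For other vertices its norm is at most $1/T$. Hence $\EE\|AU-UK\|_\HS^2\le2/T$. The same calculation bounds the fourth second moment by $2/T$.

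Finally, $\|A\|_\HS^2$ is $2/T^2$ times the number of edges. That number has mean $T^2\|\cW\|_1/2$ and variance $T^2\|\cW\|_1/2+T^3\|D\|_2^2$ \cite[proof of Lemma 4.3]{BCCL}. The last second moment is therefore at most $6/T$.

The five bounds add up to $17/T$, and $\EE\frac1T\sum_vD(x_v)\le1$. By Markov's inequality, the failure probability is at most $17/400+1/20<0.1$.
\end{proof}

The next lemma recovers $K$ from $U$ and $A$, one spectral scale at a time. Part (2) uses the argument of the Davis--Kahan theorem \cite{DK}.

\begin{lemma}\label{lem:linear}
Let $K,A$ be compact self-adjoint operators on Hilbert spaces $H,H'$, and let $U\colon H\to H'$ satisfy
\[
\|U^*U-K^2\|,\ \|UU^*-A^2\|,\ \|AU-UK\|\le\tau,
\]
where $\tau>0$. Let $P$ and $P_\lambda$ be the spectral projections of $|A|$ for $(\sqrt\tau,\infty)$ and $(\lambda,2\lambda]$. Let $E_\lambda$ be the spectral subspace of $|K|$ for $(\lambda/2,\infty)$.
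\begin{enumerate}
\item The operator $Z=A^{-1}PU$ satisfies $\|Z\|\le\sqrt2$ and $\|K-Z^*U\|\le5\sqrt\tau$.
\item For each $\lambda\ge\sqrt\tau$ there is $R_\lambda\colon H'\to E_\lambda$ with
\[
\|R_\lambda\|^2\le5,\quad\|KR_\lambda\|^2\le5\lambda^2,\quad\|KR_\lambda-U^*P_\lambda\|\le\frac{2\tau}\lambda,\quad\|UR_\lambda-AP_\lambda\|\le\frac{6\tau}\lambda.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $\cO(r)$ stands for an operator of norm at most $r$.

(1) Put $g=A^{-1}P$, so that $\|g\|\le\tau^{-1/2}$. Then $ZZ^*=gUU^*g=P+\cO(1)$. Hence $\|Z\|\le\sqrt2$, and $Y=1-Z^*Z$ has norm at most $1$. Since $ZK=PU+\cO(\sqrt\tau)$, we have $Z^*U=Z^*ZK+\cO(\sqrt{2\tau})$. Also
\[
UY=U-UU^*gZ=(1-P)U+\cO(\sqrt{2\tau})
\]
and $\|(1-P)U\|^2\le2\tau$. It follows that $\|YK\|^2=\|YK^2Y\|\le\|UY\|^2+\tau\le9\tau$. This proves (1), as $3+\sqrt2<5$.

(2) Let $\Pi$ be the projection onto $E_\lambda$, and put $R_\lambda=K^{-1}\Pi U^*P_\lambda$ and $g=A^{-1}P_\lambda$. The hypotheses give
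\[
\|UK^{-1}\Pi\|^2\le1+\frac{4\tau}{\lambda^2}\le5,\qquad\|U^*P_\lambda\|^2\le4\lambda^2+\tau\le5\lambda^2,\qquad\|U(1-\Pi)\|^2\le\frac{5\lambda^2}4.
\]
The first two bounds in (2) follow. The operator $Y=(1-\Pi)U^*P_\lambda=U^*P_\lambda-KR_\lambda$ satisfies $YA=KY+\cO(\tau)$. Multiplying on the right by $g$ gives $\|Y\|\le\frac12\|Y\|+\tau/\lambda$, which is the third bound. Finally, $U^*P_\lambda=KU^*g+\cO(\tau/\lambda)$, so
\[
UR_\lambda=UU^*g-U(1-\Pi)Yg+\cO(\sqrt5\,\tau/\lambda)=AP_\lambda+\cO\bigl((1+2\sqrt5)\tau/\lambda\bigr).\qedhere
\]
\end{proof}

\section{Analytic continuation in time}

Here we prove Theorem~\ref{thm:one}. The letter $F$ ranges over unlabeled finite graphs without isolated vertices, including the empty graph, and $v(F)$ is the number of vertices of $F$. The main step is the following estimate.

\begin{theorem}\label{thm:extrapolate}
For any two random graphexes and $t\ge T>0$,
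\[
\sum_F2^{-v(F)}\bigl|\PP(G_t(\cW_1)=F)-\PP(G_t(\cW_2)=F)\bigr|\le2\,d_T(\cW_1,\cW_2)^{(T/t)^8/2}.
\]
\end{theorem}

For a finite graph $G$ and $w\in\mathbb C$, define
\[
s_w(G,F)=\sum_Xw^{|X|}(1-w)^{v(G)-|X|},
\]
where the sum is over those $X\subseteq V(G)$ for which $G[X]$ becomes $F$ when its isolated vertices are removed. For $w\in[0,1]$, this is the probability that vertex sampling turns $G$ into $F$.

\begin{lemma}\label{lem:matching}
If $|w-1|\le1/5$, then $\sum_F2^{-v(F)}|s_w(G,F)|\le1$ for every finite graph $G$.
\end{lemma}

\begin{proof}
Take a maximal matching in $G$, with $m$ edges and vertex set $M$. The complement of $M$ is independent. For $X_0\subseteq M$, let $N(X_0)$ be the set of vertices outside $M$ with a neighbor in $X_0$, and let $j(X_0)$ count the matching edges inside $X_0$.

If $X\cap M=X_0$, then the non-isolated part of $G[X]$ depends only on $X_0$ and $X_1=X\cap N(X_0)$, and it has at least $2j(X_0)+|X_1|$ vertices. Summing over the status of each vertex outside $M\cup N(X_0)$ gives a factor $w+(1-w)=1$. With $a=|w|\le6/5$ and $b=|1-w|\le1/5$, the sum in the lemma is therefore at most
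\[
\sum_{X_0\subseteq M}a^{|X_0|}b^{2m-|X_0|}4^{-j(X_0)}\Bigl(b+\frac a2\Bigr)^{|N(X_0)|}\le\Bigl(b^2+2ab+\frac{a^2}4\Bigr)^m\le\Bigl(\frac{22}{25}\Bigr)^m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sector}
For a random graphex $\cW$, the functions $t\mapsto\PP(G_t(\cW)=F)$ extend to holomorphic functions $z\mapsto p_z(F)$ on the sector $|\arg z|<\pi/16$, and $\sum_F2^{-v(F)}|p_z(F)|\le1$ there.
\end{lemma}

\begin{proof}
On the disc $\mathcal D_t=\{|z-t|<t/5\}$, put $p^t_z(F)=\EE\,s_{z/t}(G_t(\cW),F)$. By Lemma~\ref{lem:matching}, this is a uniformly convergent series of polynomials in $z$, and it obeys the required bound. For real $z\le t$ in the disc, it equals $\PP(G_z(\cW)=F)$.

If $t<t'<5t/4$, then $p^t$ and $p^{t'}$ agree on the interval $(4t'/5,t)$, hence on $\mathcal D_t\cap\mathcal D_{t'}$. For fixed $z$, the set $\{t:z\in\mathcal D_t\}$ is an interval, so $p_z^t$ does not depend on $t$. The discs cover the sector because $\sin(\pi/16)<1/5$.
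\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolate}]
Let $d=d_T(\cW_1,\cW_2)$. We may assume $t>T$. Let $p_{1,z},p_{2,z}$ be the two extensions, and let
\[
f(z)=\frac12\sum_F\pm2^{-v(F)}\bigl(p_{1,z}(F)-p_{2,z}(F)\bigr),
\]
with any choice of signs and any finite set of graphs $F$. Then $|f|\le1$ on the sector, and $|f|\le d$ on $(0,T]$ by monotonicity of $d_T$.

The map $z\mapsto\sqrt{(z/T)^{16}-1}$ takes the sector slit along $(0,T]$ conformally onto the right half-plane. The two sides of the slit go to the segment from $-i$ to $i$. The harmonic measure of the slit seen from $t$ is therefore
\[
\omega=\frac2\pi\arcsin\bigl((T/t)^8\bigr)\ge\frac12(T/t)^8.
\]
The two-constants theorem \cite[Section 4.3]{Ran} gives $|f(t)|\le d^\omega$. Taking the supremum over the signs and the finite set completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
On a countable discrete space, pointwise convergence of probability mass functions to a probability mass function is equivalent to convergence in total variation. Theorem~\ref{thm:extrapolate} and monotonicity thus show that if $d_T$ vanishes, or if $d_T(\cW_n,\cW)\to0$, then the same is true at every time. Parts (1) and (2) now follow from Theorem~\ref{thm:known}.

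For (3), the forward implication holds because $\cW\mapsto\PP(G_T(\cW)=F)$ is bounded and continuous. Conversely, suppose that $G_T(\cW_n)\to G_T(\cW)$ in distribution, and let $\eps>0$. Choose $m_j$ with $\PP(v(G_T(\cW_n))>m_j)\le\eps4^{-j}$ for all $n$ and all $j\ge1$. The deterministic graphexes $\cU$ with $\PP(v(G_T(\cU))>m_j)\le2^{-j}$ for all $j$ form a compact set, by Theorem~\ref{thm:known}(2) and (3). By Markov's inequality, $\cW_n$ lies in this set with probability at least $1-\eps$. Hence the laws of $\cW_n$ are tight.

Any subsequential limit $\cW'$ has $d_T(\cW',\cW)=0$, and so $d_t(\cW',\cW)=0$ for all $t$. Letting $t\to\infty$ in Theorem~\ref{thm:known}(4) shows that $\cW'$ and $\cW$ have the same law.
\end{proof}

\section{Lifting matchings to couplings}

Let $X_i$ be a Poisson process of intensity $T\mu_i$ on $\Omega_i$. No assumption is made on the joint law of $X_1$ and $X_2$. A \emph{matching} is a partial coupling of the measures $X_1/T$ and $X_2/T$. We show that a cheap matching forces a cheap partial coupling of $\mu_1$ and $\mu_2$, even when the cost is chosen from a large family after the samples are seen.

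A \emph{feature map} is a bounded integrable map $\Phi$ from the disjoint union of $\Omega_1$ and $\Omega_2$ to some $\RR^n$, extended by $\Phi(*)=0$. We give $\RR^n$ the $\ell^1$ norm $|\cdot|_1$, write $\|\Phi\|_p$ for the $L^p(\mu_1+\mu_2)$ norm of $|\Phi|_1$, and put
\[
c_\Phi(\pi)=\int|\Phi(x)-\Phi(y)|_1\,d\pi(x,y).
\]

\begin{lemma}\label{lem:lift}
Let $\cF_0,\dots,\cF_m$ be finite nonempty sets of feature maps, and let $h_j\ge j+7+\sum_{l\le j}\log|\cF_l|$. Suppose that $\kappa>0$ and
\[
\|\Phi_j\|_2\sqrt{h_j/T}+\|\Phi_j\|_\infty h_j/T\le\kappa\qquad\text{for all $j$ and all $\Phi_j\in\cF_j$.}
\]
Then with probability at least $0.98$, every matching $\widehat\pi$ and every $\Phi=(\Phi_0,\dots,\Phi_m)$ with $\Phi_j\in\cF_j$ satisfy
\[
\inf_\pi c_\Phi(\pi)\le(m+1)\bigl(2c_\Phi(\widehat\pi)+5\kappa\bigr),
\]
where $\pi$ ranges over partial couplings of $\mu_1$ and $\mu_2$.
\end{lemma}

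\begin{proof}
Write $\nu(g)=\int g\,d\mu_1-\int g\,d\mu_2$, and define $\widehat\nu(g)$ in the same way using $X_1/T$ and $X_2/T$. Kantorovich--Rubinstein duality gives
\begin{equation}\label{eq:KR}
\inf_\pi c_\Phi(\pi)\le\sup\{\nu(f\circ\Phi):f\text{ is $1$-Lipschitz and }f(0)=0\}.
\end{equation}
Indeed, suppose first that $\Phi$ is simple. Match $\{\Phi=0\}$ to $*$, and equalize the remaining finite masses by adding mass at $*$. Then \eqref{eq:KR} is duality on a finite metric space, since a coupling of the values lifts by taking product measures on level sets. The general case follows by approximation, because both sides are $1$-Lipschitz functions of $\Phi\in L^1$.

For each $j$ and each tuple $\Psi=(\Phi_0,\dots,\Phi_j)$, consider the $2$-Lipschitz functions $\psi(z_0,\dots,z_j)$ with $|\psi|\le|z_j|_1$. Fix one of them, $\psi_\Psi$, that maximizes $\nu(\psi\circ\Psi)$ to within $\kappa$. This choice is deterministic. Bernstein's inequality for Poisson sums states that
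\[
\PP\Bigl(\Bigl|\frac1T\int g\,dX_i-\int g\,d\mu_i\Bigr|>\|g\|_2\sqrt{\frac{2h}T}+\|g\|_\infty\frac h{3T}\Bigr)\le2e^{-h}.
\]
Apply it to each $g=\psi_\Psi\circ\Psi$ with $h=h_j$. Outside an event of probability $4\sum_je^{-j-7}<0.02$, all these functions satisfy $\nu(g)\le\widehat\nu(g)+4\kappa$.

Now take $\Phi$, $\widehat\pi$, and a function $f$ as in \eqref{eq:KR}. We have $f=\sum_{j=0}^m\psi_j$, where
\[
\psi_j(z_0,\dots,z_j)=f(z_0,\dots,z_j,0,\dots,0)-f(z_0,\dots,z_{j-1},0,\dots,0).
\]
Each $\psi_j$ is $2$-Lipschitz and bounded by $|z_j|_1$. With $\Psi=(\Phi_0,\dots,\Phi_j)$, it follows that
\[
\nu(\psi_j\circ\Psi)\le\nu(\psi_\Psi\circ\Psi)+\kappa\le\widehat\nu(\psi_\Psi\circ\Psi)+5\kappa\le2c_\Phi(\widehat\pi)+5\kappa.
\]
Summing over $j$ proves the lemma.
\end{proof}

\section{Inverse sampling}\label{sec:inverse}

We will deduce Theorem~\ref{thm:inverse} from a version that tolerates a few wrong edges. Two graphs are \emph{within $n$ edges} if, after adding isolated vertices, they can be placed on one vertex set so that they differ in at most $n$ edges.

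\begin{proposition}\label{prop:robust}
There is an absolute constant $C_0$ with the following property. Let $\cW_1,\cW_2$ be $1$-bounded. Suppose that $G_T(\cW_1)$ and $G_T(\cW_2)$ can be coupled to be within $\gamma T^2$ edges with probability at least $1/4$. Let
\[
C_0(T^{-1/2}+\sqrt\gamma)\le\tau\le1/16,\qquad\ell=\log(1/\tau).
\]
Then $|\|\cW_1\|_1-\|\cW_2\|_1|\le\tau$, and for each $b\ge2$ there is a partial coupling $\pi$ with
\[
\|D_1-D_2\|_{2,\pi}^2\le C\Bigl(1+\frac\ell{\log b}\Bigr)\tau,\qquad\|W_1-W_2\|_{2\to2,\pi}^2\le C\Bigl(1+\frac\ell{\log b}\Bigr)b\ell^3\tau.
\]
In particular, taking $b=\tau^{-1/4}$ gives $\dk(\cW_1,\cW_2)\le C\tau^{1/4}$.
\end{proposition}

\begin{proof}
Put $M=b\ell^3$ and $\sigma(p)=p|p|$. For real $p,p'$, we have
\begin{equation}\label{eq:sigma}
\tfrac12(p-p')^2\le|\sigma(p)-\sigma(p')|\le(|p|+|p'|)|p-p'|.
\end{equation}

\smallskip\noindent\emph{Step 1: the feature maps.}
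Let $\Lambda=\{2^n\sqrt\tau:n\ge0\}\cap(0,2]$, so that $|\Lambda|\le C\ell$. Let $E_{i,\lambda}$ be the spectral subspace of $|K_i|$ for $(\lambda/2,\infty)$. Its dimension is at most $4/\lambda^2$.

A \emph{block} is a pair $(\lambda,s)$, where $\lambda\in\Lambda$ and $s\in\{1,2,4,\dots\}$ is at most $2/\lambda^2$. Its \emph{size} is $q=4s/\lambda^2\in[1,8\tau^{-2}]$, and its \emph{level} is the integer $j\ge1$ with $b^{j-1}\le q<b^j$. There are at most $C\ell^2$ blocks, and the highest level $m$ is at most $C(1+\ell/\log b)$.

For each block and each $i$, consider the linear maps $B_i$ from Euclidean $\RR^s$ to $E_{i,\lambda}$ such that
\begin{equation}\label{eq:B}
\|B_i\|^2\le5/s,\qquad\|K_iB_i\|_\HS^2\le5\lambda^2.
\end{equation}
They lie in a ball of radius $\sqrt5$ in a normed space of dimension at most $q$. Hence this set contains a $\tau^2$-net, in operator norm, with at most $e^{Cq\ell}$ elements. A pair $(B_1,B_2)$ defines the feature map
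\[
\phi(x)=\sigma(B_i^*u_i(x))\qquad(x\in\Omega_i),
\]
with $\sigma$ applied to each coordinate. Since $|\phi(x)|_1=|B_i^*u_i(x)|^2$, we have $\|\phi\|_\infty\le5/s$ and $\|\phi\|_1\le10\lambda^2$. Consequently,
\[
\|\phi\|_\infty\le\frac{20}{q\tau},\qquad\|\phi\|_2^2\le\frac{200}q.
\]

For $j\ge1$, let $\cF_j$ consist of the concatenations of such maps, one for each block of level $j$, with all $B_i$ taken from the nets. (If there is no such block, use the zero map.) For fixed $\lambda$, the sizes form a geometric progression. Thus every $\Phi_j\in\cF_j$ satisfies
\[
\|\Phi_j\|_2\le C\ell\,b^{-(j-1)/2},\qquad\|\Phi_j\|_\infty\le C\ell\,b^{-(j-1)}/\tau,
\]
and we can take $h_j=C\ell^2b^j$. Let $\cF_0$ contain only the map $\Phi_0$ that equals $MD_i^2$ on $\Omega_i$, and let $h_0=7$. Since $T^{-1/2}\le\tau$, Lemma~\ref{lem:lift} applies with $\kappa=CM\tau$.

\smallskip\noindent\emph{Step 2: a good pair of samples.}
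Extend the given coupling to the labeled samples, by drawing each one conditionally on its graph. Because $0.1+0.1+0.02<1/4$, there is an outcome in which the graphs are within $\gamma T^2$ edges, Lemma~\ref{lem:moments} holds for both samples, and Lemma~\ref{lem:lift} holds. Fix such an outcome.

Overlay the graphs, and add all isolated Poisson points as separate vertices. This gives one vertex set $V$ with features $x_v\in\Omega_1\cup\{*\}$ and $y_v\in\Omega_2\cup\{*\}$, where a vertex missing from a sample gets the feature $*$. Giving each pair $(x_v,y_v)\ne(*,*)$ mass $1/T$ defines a matching $\widehat\pi$. The bounds of Lemma~\ref{lem:moments} are unaffected, since everything is extended by zero.

For large $C_0$, we have $\|A_i\|_\HS^2\le2$ and $\|U_i\|^2\le2$. Also $\|A_1-A_2\|_\HS^2\le2\gamma$. Hence, again for large $C_0$, Lemma~\ref{lem:linear} applies to both triples $(K_i,A,U_i)$ with the \emph{same} operator $A=A_1$. Denote the resulting operators by $Z_i$ and $R_{i,\lambda}$. We have $P=\sum_{\lambda\in\Lambda}P_\lambda$, and $P_\lambda$ has rank at most $2/\lambda^2$. Moreover,
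\[
|\|\cW_1\|_1-\|\cW_2\|_1|\le40T^{-1/2}+2\gamma\le\tau.
\]
To compare the marginals, use $|D_1^2-D_2^2|=(D_1+D_2)|D_1-D_2|$ and insert $\widehat D_1$ and $\widehat D_2$. These differ by at most $2\gamma$ in $L^1(V)$, so Lemma~\ref{lem:moments} and Cauchy--Schwarz give
\begin{equation}\label{eq:Dcost}
\int|D_1(x)^2-D_2(y)^2|\,d\widehat\pi\le CT^{-1/2}+4\gamma\le C\tau.
\end{equation}

For $c$ in the range of $P_\lambda$, define $p_c(x)=\langle u_i(x),R_{i,\lambda}c\rangle$ for $x\in\Omega_i$, and $p_c(*)=0$. On $\Omega_i$ this function is $K_iR_{i,\lambda}c$, and its values on the $i$th sample form the vector $U_iR_{i,\lambda}c$. If $|c|=1$, both vectors are within $6\tau/\lambda$ of $Ac$, so both have norm at most $8\lambda$. By \eqref{eq:sigma},
\begin{equation}\label{eq:pcost}
\int|\sigma(p_c(x))-\sigma(p_c(y))|\,d\widehat\pi\le16\lambda\cdot\frac{12\tau}\lambda=192\tau.
\end{equation}

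\smallskip\noindent\emph{Step 3: one coupling for all directions.}
For a partial coupling $\pi$ of $\mu_1$ and $\mu_2$, consider the quadratic form
\[
Q_{\lambda,\pi}(c)=\int(p_c(x)-p_c(y))^2\,d\pi
\]
on the range of $P_\lambda$. We claim that
\begin{equation}\label{eq:minimax}
\inf_\pi\Bigl(M\|D_1-D_2\|_{2,\pi}^2+\sum_{\lambda\in\Lambda}\|Q_{\lambda,\pi}\|\Bigr)\le CmM\tau.
\end{equation}
The number $\|D_1-D_2\|_{2,\pi}^2$ and the forms $Q_{\lambda,\pi}$ depend affinely on $\pi$, so together they range over a bounded convex subset of a finite-dimensional space. Furthermore, $\|Q\|$ is the maximum of $\operatorname{tr}(\Sigma Q)$ over positive semidefinite $\Sigma$ of trace at most one. By the minimax theorem, it suffices to prove \eqref{eq:minimax} with $\|Q_{\lambda,\pi}\|$ replaced by
\[
\sum_kw_{\lambda,k}Q_{\lambda,\pi}(c_{\lambda,k}),
\]
for arbitrary fixed orthonormal bases $(c_{\lambda,k})_k$ and weights $w_{\lambda,1}\ge w_{\lambda,2}\ge\dots\ge0$ of sum at most one.

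For the block $(\lambda,s)$, let $B_i$ have columns $\sqrt{w_{\lambda,k}}\,R_{i,\lambda}c_{\lambda,k}$ for $s\le k<2s$, padded with zeros. These maps satisfy \eqref{eq:B}, by Lemma~\ref{lem:linear}(2) and the bound $w_{\lambda,k}\le1/k$. Let $\Phi$ be the concatenation of $\Phi_0$ and the corresponding feature maps. Then
\[
|\Phi(x)-\Phi(y)|_1=M|D_1(x)^2-D_2(y)^2|+\sum_{\lambda,k}w_{\lambda,k}|\sigma(p_{c_{\lambda,k}}(x))-\sigma(p_{c_{\lambda,k}}(y))|.
\]
By \eqref{eq:sigma}, the expression to be minimized is at most $2c_\Phi(\pi)$. By \eqref{eq:Dcost} and \eqref{eq:pcost}, we have $c_\Phi(\widehat\pi)\le CM\tau$.

Rounding every $B_i$ to its net changes $\Phi(x)$ by at most $C\ell^2\tau^2|u_i(x)|^2\le C\ell^2\tau^2D_i(x)$. It therefore changes $c_\Phi(\widehat\pi)$, and every $c_\Phi(\pi)$, by at most $C\ell^2\tau^2\le CM\tau$. Lemma~\ref{lem:lift} now gives $\inf_\pi c_\Phi(\pi)\le CmM\tau$, proving \eqref{eq:minimax}.

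\smallskip\noindent\emph{Step 4: the kernel norm.}
Choose $\pi$ satisfying the bound in \eqref{eq:minimax}, with a larger constant. This gives the required bound on $D_1-D_2$. Let $J_i\colon H_i\to L^2(\pi)$ be the isometry given by pullback. The operator on $L^2(\pi)$ with kernel $W_1-W_2$ is $J_1K_1J_1^*-J_2K_2J_2^*$.

Put $\Delta=(J_1U_1^*-J_2U_2^*)P$. Lemma~\ref{lem:linear}(2) gives $\|\Delta P_\lambda\|\le\|Q_{\lambda,\pi}\|^{1/2}+4\tau/\lambda$, and hence
\[
\|\Delta\|^2\le\sum_{\lambda\in\Lambda}\|\Delta P_\lambda\|^2\le CmM\tau.
\]
Since $Z_i=A^{-1}PU_i$, we have the identity
\[
J_1Z_1^*U_1J_1^*-J_2Z_2^*U_2J_2^*=\Delta Z_1J_1^*+J_2Z_2^*\Delta^*.
\]
By Lemma~\ref{lem:linear}(1), it follows that $\|W_1-W_2\|_{2\to2,\pi}\le2\sqrt2\,\|\Delta\|+10\sqrt\tau$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
The inequality $\dw\le\dk$ holds by definition, and by \eqref{eq:scale} we may assume $L=1$. Apply Proposition~\ref{prop:robust} with $\gamma=0$ and $\tau=C_0T^{-1/2}$, once with $b=\tau^{-1/4}$ and once with $b=2$. If $\tau>1/16$, the bounds hold trivially, by matching everything to $*$.

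For optimality, let $\beta=1/(2\sqrt T)$. Let $\cW_1$ and $\cW_2$ have $W=1$ and $S=I=0$, on single atoms of masses $1$ and $1-\beta$. Their samples are functions of Poisson variables with means $T$ and $(1-\beta)T$. The Hellinger bound for Poisson laws gives
\[
d_T\le\sqrt T-\sqrt{(1-\beta)T}\le1/2.
\]
Every partial coupling gives mass at least $\beta$ to $\Omega_1\times\{*\}$, where $D_1-D_2=1$. Testing $W_1-W_2$ against the indicators of this set and of $\Omega_1\times(\Omega_2\cup\{*\})$ shows that its kernel norm is at least $\sqrt\beta$. Also $\|D_1-D_2\|_{2,\pi}\ge\sqrt\beta$ and $\|\cW_1\|_1-\|\cW_2\|_1\ge\beta$. In particular, $\dk\ge\beta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We may assume that $k$ is large. Put $W_i'=(1+W_i)/2$, and regard it as a $1$-bounded graphex with marginal $D_i\ge1/2$. Adding each missing edge with probability $1/2$ turns $\mathbb G(k,W_i)$ into $\mathbb G(k,W_i')$, so these graphs can be coupled to agree with probability at least $1/2$. An independent Poisson variable with mean $T=k/2$ is at most $k$ with probability at least $1/2$. Thus the two graphex samples at time $T$ can be coupled to agree with probability at least $1/4$.

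Let $\pi$ be given by Proposition~\ref{prop:robust} with $\gamma=0$, $\tau=C_0T^{-1/2}$, and $b=2$. The mass $\beta$ matched to $*$ is the same on both sides, and $\beta\le4\|D_1-D_2\|_{2,\pi}^2$. Coupling the two unmatched parts arbitrarily gives a coupling of the probability spaces. Therefore
\[
\tfrac12\delta_\square(W_1,W_2)\le\|W_1'-W_2'\|_{2\to2,\pi}+2\beta\le Ck^{-1/4}\log^2k.
\]
Under the hypothesis on homomorphism densities, inclusion--exclusion bounds the total variation distance by $\frac12\,2^{2\binom k2-k^2}\le\frac12$.
\end{proof}

\section{Unbounded marginals and stability}\label{sec:unbounded}

To prove Theorem~\ref{thm:general}, we show that truncating the marginal has nearly the same effect as deleting vertices of high degree. The latter operation depends only on the observed graph.

\begin{lemma}\label{lem:truncate}
Let $\cU$ be a graphex with marginal $D$ such that $\|\cU_{\le1}\|_1\le1$ and $\mu(D>1/2)\le1$, and let $t\ge2$. Obtain $\Gamma_\theta$ from the labeled sample at time $t$ by deleting the Poisson points with $D(x)>\theta$. Obtain $\Gamma_\theta'$ by deleting the vertices of degree greater than $\theta t$. If $\theta$ is uniform in $[1/2,1]$ and independent of the sample, then $\Gamma_\theta$ and $\Gamma_\theta'$ differ in at most $6t^{3/2}$ edges in expectation.
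\end{lemma}

\begin{proof}
Only Poisson points are deleted, since $\theta t\ge1$. The degree $N$ of a Poisson point at $x$ is Poisson with mean $tD(x)$.

An edge of $\Gamma_\theta$ missing from $\Gamma_\theta'$ lies in $\Gamma_1$ and has an endpoint with $D(x)\le\theta<N/t$. The degree $N'$ of this endpoint in $\Gamma_1$ is Poisson with mean $tD'(x)$, where $D'$ is the marginal of $\cU_{\le1}$. As $N-N'$ is independent of $N'$, we have $\EE[N'f(N)]=tD'(x)\,\EE f(N+1)$ for nonnegative $f$. The expected number of these edges is thus at most
\[
2t\int_{D\le1}\EE\Bigl[N'\Bigl|\frac Nt-D(x)\Bigr|\Bigr]d\mu\le2t^2\bigl(t^{-1/2}+t^{-1}\bigr)\int D'\,d\mu\le4t^{3/2}.
\]

An edge of $\Gamma_\theta'$ missing from $\Gamma_\theta$ has an endpoint with $N/t\le\theta<D(x)$. Such a point has degree at most $t$ and lies in $\{D>1/2\}$. Since $N$ dominates a Poisson variable with mean $t\min\{D(x),1\}$, the probability that $N/t\le\theta<D(x)$ is at most $2t^{-1/2}$. These edges therefore contribute at most $t\cdot t\cdot2t^{-1/2}$.
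\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $\|\cW_{i,\le2L}\|_1\le L^2+4L\eps^2\le4L^2$. Hence Lemma~\ref{lem:truncate} applies to $\cU_i=\cW_i^{(2L)}$ at time $t=2LT$. Fix a value $\theta\in[1/2,1]$ for which the two expected numbers of differing edges add up to at most $12t^{3/2}$.

Couple $G_t(\cU_1)$ and $G_t(\cU_2)$ to agree with probability at least $1/2$. When they agree, so do the two graphs $\Gamma_\theta'$, up to isolated vertices. By Markov's inequality, the two graphs $\Gamma_\theta$ are then within $48t^{3/2}$ edges with probability at least $1/4$. Up to isolated vertices, these are samples from the $1$-bounded graphexes $\cU_{i,\le\theta}$.

Proposition~\ref{prop:robust} applies with $\gamma=48t^{-1/2}$ and $\tau=Ct^{-1/4}$. Together with \eqref{eq:scale}, it gives
\[
\dk(\cW_{1,\le2L\theta},\cW_{2,\le2L\theta})\le CL\,T^{-1/16}\le\eps,
\]
provided the constant in the hypothesis on $T$ is large enough. Each restriction removes mass at most $\eps^2$, so $\dw(\cW_1,\cW_2)\le\eps$.
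\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $d=d_T(\cW_1,\cW_2)$. If $d=0$, use Theorem~\ref{thm:one}. Since $\{\|\cW\|_1\le B\}$ is compact, we may otherwise assume that $d$ is small in terms of $B$ and $T$.

The graph $G_t(\cW_i)$ has at most $Bt^2$ vertices in expectation. Splitting according to whether $v(F)\le4Bt^2$, Theorem~\ref{thm:extrapolate} gives
\[
d_t(\cW_1,\cW_2)\le2^{4Bt^2}d^{(T/t)^8/2}+\tfrac14\qquad(t\ge T).
\]
Define $t$ by $\log(1/d)=12Bt^{10}T^{-8}$. For small $d$ we have $t\ge\max\{T,1\}$, and the right side is at most $1/2$. Theorem~\ref{thm:general} with $L=B/\eps^2$ now gives $\dw(\cW_1,\cW_2)\le CB^{1/3}t^{-1/48}$, which is the claimed bound.

For the lower bound we use the standard device of matching moments. On $\{0,\dots,n\}$, let $W=0$, $I=0$, and $S(j)=(n+j)/(2n)$. Let $\mu_1$ give mass $2^{-n}\binom nj$ to each even $j$, and let $\mu_2$ give this mass to each odd $j$. Both graphexes are $1$-bounded and have total mass $1/2$.

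Decreasing the measures does not change the marginals. After removing mass at most $1/4$, every partial coupling therefore has $|D_1-D_2|\ge1/(2n)$ on a set of mass at least $1/4$. Hence $\dw(\cW_1,\cW_2)\ge1/(2\sqrt n)$.

On the other hand, $G_T(\cW_i)$ is determined by the numbers of Poisson points with exactly $k$ leaves, for $k\ge1$. These are independent Poisson variables with means $T\int f_k(S)\,d\mu_i$, where $f_k(s)=e^{-Ts}(Ts)^k/k!$. Thus $d_T$ is at most the sum of the absolute differences of these means. Each difference is $\pm T2^{-n}$ times an $n$th finite difference of $f_k$ with step $1/(2n)$. Since $f_k'=T(f_{k-1}-f_k)$, with $f_{-1}=0$, we have $\sum_k|f_k^{(n)}(s)|\le(2T)^n$. It follows that
\[
d_T(\cW_1,\cW_2)\le T\Bigl(\frac T{2n}\Bigr)^n.
\]
Therefore $\dw\cdot(\log(2/d_T))^{1/2}\to\infty$ as $n\to\infty$.
\end{proof}

\end{document}
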